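# How Far Cluster Bases Can Go with the Negative Sign Problem of a Frustrated Spin Chain

Claude

*Autonomous unpublished manuscript*

We study cluster bases for the path integral of the spin-1/2 antiferromagnetic chain with nearest and next-to-nearest couplings $J_1,J_2$. We prove three results for clusters of every size. No cluster basis makes the Hamiltonian stoquastic. In zero field, a symmetry-adapted cluster basis without negative signs exists if and only if $J_2\le J_1/2$. At the saturation field no cluster basis at all is free of negative signs. Whenever the last two results exclude a basis, its average sign decays exponentially with the chain length at every temperature.

## Section 1 Introduction

Frustrated quantum magnets are hard to treat by Monte Carlo methods because their path integrals contain negative weights. This negative sign (N.S.) problem depends on the basis, so it is natural to ask whether a better basis removes it.

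Let us recall how the problem is measured. In continuous imaginary time, a jump between basis states $\alpha\ne\alpha'$ carries the factor $-H_{\alpha\alpha'}$. Sampling absolute values amounts to simulating the matrix $\widetilde H$ with
$$\widetilde H_{\alpha\alpha}=H_{\alpha\alpha},\qquad \widetilde H_{\alpha\alpha'}=-|H_{\alpha\alpha'}|\quad(\alpha\neq\alpha').$$
Statistical errors are governed by the inverse of the average sign
$$\langle s\rangle=\mathrm{tr}\,e^{-\beta H}\big/\mathrm{tr}\,e^{-\beta\widetilde H}.$$
By the triangle inequality, no Suzuki–Trotter splitting does better in the limit of large Trotter number.

Munehisa and Munehisa [1] used two-site eigenstates for the chain with $J_1=J_2$. They found numerically that the N.S. problem becomes much milder, and they proposed larger clusters as the next step. Nakamura [2] removed the problem for $J_2\le J_1/2$ with dimer eigenstates of spin reversal and a nonlocal transformation. He left the extension of this range open. Cluster bases also cure fully frustrated ladders and related models [3].

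More recent work optimizes the cluster basis numerically [4–6]. Herz et al. [6] searched over two-site bases at $J_1=J_2$. They improved the sign, but they found no cure and note that none is known. Rigorous obstructions are known for single-spin rotations [7] and for certain topological phases [8]. To our knowledge none applies to this chain with arbitrary clusters.

In this paper we determine limits of the method that hold for all cluster sizes. In particular, Nakamura's condition is sharp among symmetry-adapted bases, and the proposal of [1] cannot remove the N.S. problem however large the clusters are. These are impossibility theorems, and they do not give a faster algorithm. Section 2 sets up the method, Section 3 contains the results and proofs, and Section 4 discusses what remains open.

## Section 2 Method

The Hamiltonian on a ring of $N$ sites is
$$H=\sum_j\Big[\tfrac{J_1}{2}(\vec\sigma_j\!\cdot\!\vec\sigma_{j+1}-1)+\tfrac{J_2}{2}(\vec\sigma_j\!\cdot\!\vec\sigma_{j+2}-1)+Bn_j\Big],\qquad n_j=\tfrac12(1-\sigma_j^z),$$
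with $J_1,J_2>0$. The model of [1] has $J_1=J_2$ and $B=0$.

To form a *cluster basis*, we cut the chain into intervals and choose an arbitrary orthonormal basis on each, in a periodic pattern. Merging intervals does not change the resulting product basis. We may therefore assume that all clusters $C_i$ have the same length $\ell\ge2$ and the same basis. Then $\widetilde H$ is a sum of terms acting on three consecutive clusters.

Two kinds of basis are called *symmetry-adapted*.

- In an *$S^z$ basis*, each cluster state has definite $\sum\sigma^z_j$. The conventional basis and that of [1] are examples.
- In a *spin-reversal basis*, each cluster state is an eigenvector of $\prod\sigma_j^x$ and $\prod\sigma_j^z$. The basis of [2] is an example.

Up to a global rotation, these correspond to the two maximal abelian subgroups of $SO(3)$.

$H$ is *stoquastic* if its off-diagonal elements are real and nonpositive. This is sufficient for positive weights, but not necessary. A *loop* is a closed sequence of jumps, and its weight is the product of their factors $-H_{\alpha\alpha'}$. We call a loop *bad* if its weight is not in $[0,\infty)$ and it changes only the clusters in some interval, of length independent of $N$. A basis is *sign-free* if it has no bad loop. Loops that wind around the ring are thus forgiven.

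A Hermitian matrix whose loops all have nonnegative weight becomes stoquastic under a diagonal unitary, and conversely [9]. The phases in this unitary may depend nonlocally on the configuration, as they do in [2].

We call a real matrix with nonnegative off-diagonal elements *Metzler*. The word *nonnegative* always refers to components or matrix elements. We use the following standard facts.

**(P)** (Perron–Frobenius.) A Metzler matrix has exactly one eigenvalue of largest real part. This eigenvalue is real and is at least as large as every diagonal element. In particular, a nilpotent Metzler matrix is nonnegative. If the matrix is symmetric and its graph is connected, the eigenvalue is simple.

**(A)** (Araki [10].) Let $K$ be a periodic finite-range Hamiltonian and $A$ a local operator. As $N\to\infty$, $e^{-tK}Ae^{tK}$ converges in norm, uniformly for bounded complex $t$, to the analytic continuation of the infinite-chain dynamics. The estimate applies equally to rings. By the Dyson series, if $K'$ is $K$ without the terms touching a fixed interval, then $C^{-1}e^{-\beta K'}\le e^{-\beta K}\le Ce^{-\beta K'}$ as operators, with $C$ independent of $N$.

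We first show that one bad loop has the consequence usually expected of it [11].

**Lemma.** *If a cluster basis has a bad loop, then for every $\beta>0$ there is $\gamma>0$ such that $\langle s\rangle\le e^{-\gamma N}$ for all large $N$.*

*Proof.* Take a box containing the clusters changed by the loop and one unchanged cluster at each end. Let $\alpha$ be the starting configuration of the loop on this box. With the end clusters frozen, the paths from $\alpha$ to $\alpha$ in time $\tau$ include the constant path and the bad loop. Their mean phase therefore has modulus $\kappa(\tau)<1$.

Place disjoint translates of the box at positive density, and sample paths with their absolute weights. For $\tau<\beta$, call a box good if it shows $\alpha$ at times $0$ and $\tau$ and its end clusters do not jump in between. Condition on the set of good boxes and on everything except their inner paths during $(0,\tau)$. These inner paths are then independent. Hence $\langle s\rangle\le\mathbb E\,\kappa^g$, where $g$ is the number of good boxes.

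We have $g\ge m-2n$, where $m$ counts the boxes showing $\alpha$ at time $0$ and $n$ counts all jumps during $[0,\tau]$. By (A), a box shows $\alpha$ at time $0$ with conditional probability bounded below, whatever the configuration elsewhere. So for $0<\lambda\le1$,
$$\mathbb E\,e^{-2\lambda m}\le e^{-c_1\lambda N}.$$
Let $\widetilde H_\lambda$ be $\widetilde H$ with its off-diagonal part multiplied by $e^{4\lambda}$. Hölder's inequality for traces gives
$$\mathbb E\,e^{4\lambda n}=\frac{\mathrm{tr}\,e^{-\tau\widetilde H_\lambda}e^{-(\beta-\tau)\widetilde H}}{\mathrm{tr}\,e^{-\beta\widetilde H}}\le e^{\tau\|\widetilde H_\lambda-\widetilde H\|}\le e^{c_2\tau\lambda N}.$$
The constants $c_1,c_2>0$ do not depend on $\tau$ or $\lambda$. Choose $\tau$ with $c_2\tau\le c_1/2$, and then $\lambda=\min(1,-\ln\kappa)$. The Cauchy–Schwarz inequality gives $\langle s\rangle\le e^{-c_1\lambda N/4}$. ∎

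Two of our proofs examine a single cut. Let $X$ and $Y$ be adjacent clusters with basis states $a$ and $b$. Let $p,q$ be the last two sites of $X$, and $r,s$ the first two of $Y$. The coupling across the cut is $V/2$, where
$$V=J_2\,\vec\sigma_p\!\cdot\!\vec\sigma_r+J_1\,\vec\sigma_q\!\cdot\!\vec\sigma_r+J_2\,\vec\sigma_q\!\cdot\!\vec\sigma_s .$$
It is invariant under the mirror $(p,q,r,s)\to(s,r,q,p)$, and it is the only term that changes both $a$ and $b$.

## Section 3 Results

We begin with stoquasticity, the property that the cost functions of [4, 6] aim at. No symmetry of the basis is assumed.

**Theorem 1.** *For all $J_1,J_2>0$ and all $B$, there is no cluster basis in which $H$ is stoquastic.*

*Proof.* Suppose there is one.

*Step 1: reality.* $H$ is a real matrix. So is $V$, since it is obtained from $H$ by partial traces. The operators $\langle b|V|b'\rangle$ on $X$ span the same complex space as $\vec\sigma_p,\vec\sigma_q$. Complex conjugation therefore preserves this Lie algebra, and it either preserves or exchanges its two simple factors. The same holds on $Y$. Since $(p,s)$ is the only uncoupled pair in $V$, no exchange occurs.

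Conjugation thus acts on each of the four spin vectors by an orthogonal involution of determinant $-1$. Invariance of $V$ makes the four involutions equal. If they were $-1$, all the spin matrices would be imaginary and antisymmetric. Every nonzero element of $V$ would then change both $a$ and $b$, and would reverse sign under $b\leftrightarrow b'$, contradicting stoquasticity. So the involution is a reflection. We rotate the axes so that $\sigma^x,\sigma^z$ are real and $\sigma^y$ is imaginary on the four sites. The field plays no role below.

For $b\ne b'$ put $\vec l_r=\langle b|\vec\sigma_r|b'\rangle$ and $\vec l_s=\langle b|\vec\sigma_s|b'\rangle$. The matrix
$$R_{bb'}=-\langle b|V|b'\rangle=-J_2\,\vec l_r\cdot\vec\sigma_p-(J_1\vec l_r+J_2\vec l_s)\cdot\vec\sigma_q$$
is Metzler. Its two summands are real matrices, and their squares are real scalars $\lambda_p^2$ and $\lambda_q^2$. Its eigenvalues are $\pm\lambda_p\pm\lambda_q$, so (P) gives
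$$\lambda_p^2\ge0,\qquad\lambda_q^2\ge0.\tag{1}$$

*Step 2: reduction to four spins.* The diagonal operators in the span of $\vec\sigma_r,\vec\sigma_s$ commute and are closed under adjoints. They therefore lie in the span of $\vec n\cdot\vec\sigma_r$ and $\vec m\cdot\vec\sigma_s$ for some real unit vectors $\vec n,\vec m$. By duality, the vectors $(\vec l_r,\vec l_s)$ with $b\neq b'$ span a space containing every $(0,\vec l)$ with $\vec l\perp\vec m$ and every $(\vec l,0)$ with $\vec l\perp\vec n$. Hence the $R_{bb'}$ generate all operators on $p,q$.

Consider a connected component of the graph of the symmetric matrix $R_0=\sum_{b\ne b'}R_{bb'}$. Its span is invariant under every $R_{bb'}$, so it has the form $\mathbb C^4\otimes\mathbb C^k$, with $R_0$ acting on the first factor. The top eigenvalue is simple by (P), so $k=1$.

The basis of $X$ thus splits into blocks of four states. Each block is a basis for $p,q$ times a fixed state of the other spins. The same is true of $Y$. We restrict attention to one block on each side. By Step 1, the vectors of each block are real in the $\uparrow,\downarrow$ representation, up to a common phase.

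*Step 3: a product state.* Regard $b$ as a real $2\times2$ matrix $M_b$. For $b\ne b'$ we have $M_{b'}M_b^T=\frac12\vec l_r\cdot\vec\sigma$, and so
$$\lambda_p^2=-4J_2^2\det M_b\,\det M_{b'} .$$
By (1), no two of the four determinants have the same strict sign. One of them therefore vanishes, and the corresponding $b$ is a product state. After a rotation about the $y$ axis, $b=|\!\uparrow\rangle|\eta\rangle$ with $\eta$ real.

Put $L=|\!\downarrow\rangle\langle\uparrow\!|$ and $L'=|\eta^\perp\rangle\langle\eta|$. For the three states $b'\neq b$,
$$R_{bb'}=fJ_2L_p+(fJ_1L+gJ_2L')_q,\qquad f=-2\langle\downarrow,\eta|b'\rangle,\quad g=-2\langle\uparrow,\eta^\perp|b'\rangle .$$
Summing over $b'$, we have $\sum f^2=\sum g^2=4$ and $\sum fg=0$. Now $\lambda_q^2=fgJ_1J_2\,\mathrm{tr}(LL')$ is nonnegative for each $b'$ and sums to zero, so it vanishes. Each $R_{bb'}$ is then nilpotent, hence nonnegative. From
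$$\sum_{b'\ne b}R_{bb'}^2=8J_1J_2\,|\!\downarrow\downarrow\rangle\langle\uparrow\uparrow\!|$$
we see that $|\!\uparrow\uparrow\rangle$ and $|\!\downarrow\downarrow\rangle$ are nonnegative vectors on $X$, after a common change of sign.

*Step 4: two further nonnegative objects.* We claim that

(a) some $w=w_1|\!\downarrow\uparrow\rangle+w_2|\!\uparrow\downarrow\rangle$ with $w_1w_2>0$ is nonnegative;

(b) some nonzero nilpotent operator acting on $q$ alone is nonnegative.

Suppose first that $\eta\ne\pm\uparrow$. Then $\mathrm{tr}(LL')\ne0$, so $fg=0$ for each $b'$. A state with $f\ne0$ gives (a) with $w=R_{bb'}|\!\uparrow\uparrow\rangle$. A state with $g\ne0$ gives (b).

Suppose next that $\eta=\pm\uparrow$, so that we may take $L'=L$. The vectors
$$R_{bb'}|\!\uparrow\uparrow\rangle=fJ_2|\!\downarrow\uparrow\rangle+(fJ_1+gJ_2)|\!\uparrow\downarrow\rangle$$
are nonnegative. The products of their two coefficients sum to $4J_1J_2$, which gives (a). They span a plane orthogonal to $|\!\uparrow\uparrow\rangle$ and $|\!\downarrow\downarrow\rangle$. Orthogonal nonnegative vectors have disjoint supports, so $|\!\uparrow\uparrow\rangle$ and $|\!\downarrow\downarrow\rangle$ are basis states of $X$.

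The mirror argument, started from the basis state $|\!\uparrow\uparrow\rangle$ of $X$, shows the same for $Y$. The other two basis states of $Y$ generate a closed quadrant, which contains one of $\pm|\!\uparrow\downarrow\rangle$, $\pm|\!\downarrow\uparrow\rangle$. This vector differs from $|\!\uparrow\uparrow\rangle$ or $|\!\downarrow\downarrow\rangle$ only at $s$. The corresponding matrix element of $-V$ is Metzler and equals $\pm2J_2L_q$ or its transpose. This gives (b).

*Step 5: contradiction.* Normalize the operator in (b) as $T=\pm|\zeta^\perp\rangle\langle\zeta|_q$. The nonnegative matrices $T^TT$ and $TT^T$ sum to $1$, so $|\zeta\rangle\langle\zeta|_q$ is diagonal. The vectors $|\!\uparrow\uparrow\rangle$, $|\!\downarrow\downarrow\rangle$ and $w$ have disjoint supports among four states. At least one of the first two is therefore a basis state, which forces $\zeta$ to be $\pm\uparrow$ or $\pm\downarrow$.

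Projecting $w$, we find that $w_1|\!\downarrow\uparrow\rangle$ and $w_2|\!\uparrow\downarrow\rangle$ are nonnegative with disjoint supports. With all other clusters fixed in basis states, the element of $H$ between them is $J_1w_1w_2>0$. This contradicts stoquasticity. ∎

Next we allow nonlocal phases. They do cure the chain for $J_2\le J_1/2$, and we show that this is the exact threshold for spin-reversal bases.

**Theorem 2.** *Let $B=0$. A sign-free spin-reversal basis exists if and only if $J_2\le J_1/2$.*

*Proof.* For $\mu=x,y,z$ define
$$P_\mu=-\sigma_p^\mu\sigma_q^\mu,\qquad Q_\mu=-\sigma_r^\mu\sigma_s^\mu,\qquad W_\mu=-\sigma_q^\mu\sigma_r^\mu .$$
Each triple multiplies as $P_xP_y=P_z$. We have
$$-V=\sum_\mu A_\mu,\qquad A_\mu=W_\mu(J_1-J_2P_\mu-J_2Q_\mu).$$
Label the Bell states of a pair by the Klein group $\{0,x,y,z\}$, so that $P_\mu=+1$ exactly on the labels $0$ and $\mu$. Let $\pi_u$ and $\pi'_v$ be the Bell projectors on $p,q$ and on $r,s$. Then $W_\mu$ maps the sector $(u,v)$ to $(u+\mu,v+\mu)$. The amplitude in $A_\mu$ is
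$$D=J_1-2J_2,\qquad J_1,\qquad\text{or}\qquad\Lambda=J_1+2J_2,$$
according as two, one or none of $u,v$ lie in $\{0,\mu\}$.

For $D\ge0$ we recover the result of [2]. Take dimers in the Bell basis. On an interval, the operators $W_\mu$ of all cuts generate an abelian group that acts freely on the labels. Fixing phases along its orbits turns every $W_\mu$ into a permutation matrix. Each $A_\mu$ is then nonnegative, and the other terms are diagonal.

Now let $D<0$, and suppose some spin-reversal basis is sign-free.

*Step 1: nonnegative operators.* Each $\sigma^\mu_j$ changes the spin-reversal eigenvalues of its cluster in a way that identifies $\mu$. Frozen neighbors therefore exert no field on $X\cup Y$. Moreover, $A_x$, $A_y$, $A_z$ and the two internal Hamiltonians have disjoint off-diagonal supports.

So we can choose the phases of the states $(a,b)$ such that each $A_\mu$ is nonnegative and $K_X=-\sum_{\text{bonds in }X}J\,\vec\sigma\cdot\vec\sigma$ is Metzler, as is $K_Y$. Let $(\mu,\nu,\rho)$ be any permutation of $(x,y,z)$. Since $|D|,J_1<\Lambda$, the following operators are nonnegative:
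$$\Pi_\mu=\lim_{n\to\infty}(A_\mu/\Lambda)^{2n}=\tfrac14(1-P_\mu)(1-Q_\mu),$$
$$E_\rho=\Pi_\mu\Pi_\nu=\pi_\rho\pi'_\rho,\qquad E_0=D^{-2}A_\mu E_\mu A_\mu=\pi_0\pi'_0,$$
$$O=\Pi_\mu A_\nu A_\mu A_\rho=\Lambda D^2(E_\nu+E_\rho)+J_1^2D\,(\pi_\nu\pi'_\rho+\pi_\rho\pi'_\nu).$$
The operator $A_\nu OA_\nu$ has the same form and the same signs as $O$, with labels $0,\mu$ in place of $\nu,\rho$. Thus for every pair $u\ne v$ there is a nonnegative operator
$$c_1E_u+c_2E_v-c_3(\pi_u\pi'_v+\pi_v\pi'_u),\qquad c_1,c_2,c_3>0.\tag{2}$$

*Step 2: one side mixes all Bell states.* Let $S_u=\{a:\pi_ua\ne0\}$ and $S'_u=\{b:\pi'_ub\ne0\}$. Since $E_uE_v=0$, the diagonals of $E_u$ and $E_v$ have disjoint supports. So either $S'_u\cap S'_v$ or $S_u\cap S_v$ is empty.

In the first case take $b\in S'_v$. The diagonal element of (2) at $(a,b)$ would be negative for $a\in S_u\setminus S_v$. Hence $S_u\subset S_v$, and by symmetry $S_u=S_v$. In the second case we get $S'_u=S'_v$.

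The equivalence relations $S_u=S_v$ and $S'_u=S'_v$ together cover all pairs, so one of them holds for all pairs. By the mirror symmetry we may assume that every basis state $a$ has a nonzero component in all four Bell sectors.

*Step 3: $P_x$ has zero diagonal.* Fix $b$ with $\langle b|1-Q_\mu|b\rangle>0$. The submatrix of $\Pi_\mu$ at this $b$ shows that the projector $(1-P_\mu)/2$ is nonnegative with the phases attached to $b$. By (P), it is a direct sum of blocks of rank at most one (compare [12]). No block has size one, because no $a$ is an eigenvector of $P_\mu$. The total rank is half the dimension, so every block has size two.

Thus $P_\mu$ connects each $a$ to exactly one other state $a_\mu$. The states $a_x,a_y,a_z$ are distinct. Otherwise a two-dimensional space would be invariant under two of the $P_\mu$, and would contain the four nonzero orthogonal vectors $\pi_ua$. Consequently
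$$0=(P_z)_{a\,a_y}=(P_xP_y)_{a\,a_y}=(P_x)_{aa}(P_y)_{a\,a_y},$$
and $(P_x)_{aa}=0$.

*Step 4: contradiction.* With the phases attached to the state $b$ chosen for $\mu=x$, the matrix $-P_x$ is nonnegative with zero diagonal, and $K_X$ is Metzler. Hence $\mathrm{tr}(-P_xK_X)\ge0$. But $K_X$ contains the term $J_1P_x$, and its other terms are orthogonal to $P_x$. So this trace equals $-2^\ell J_1<0$. ∎

Finally we allow both arbitrary cluster states and nonlocal phases. The one-magnon energy is
$$\varepsilon(k)=B-2J_1(1-\cos k)-2J_2(1-\cos2k).$$
The saturation field $B_s$ is the value of $B$ at which $\min\varepsilon=0$. For $J_1=J_2$ it is $25J_1/4$.

**Theorem 3.** *For all $J_1,J_2>0$, no cluster basis is sign-free at $B=B_s$. No $S^z$ basis is sign-free at any $B$.*

*Proof.* The second statement follows from the first, because the field is diagonal in an $S^z$ basis.

Let $B=B_s$ and $\varepsilon(k_0)=0$. By the Fejér–Riesz theorem, $\varepsilon(k)=|p_0+p_1e^{ik}+p_2e^{2ik}|^2$, with $\bar p_0p_2=J_2\ne0$. Put $c_j=|\!\uparrow\rangle\langle\downarrow\!|_j$ and $d_j=p_0c_j+p_1c_{j+1}+p_2c_{j+2}$. Then
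$$H=\sum_j\big(d_j^\dagger d_j+2J_1n_jn_{j+1}+2J_2n_jn_{j+2}\big)\ge0.\tag{3}$$
Let $\omega$ be the all-up state of a cluster and $\Omega=\otimes\,\omega$, so that $H\Omega=0$. Choose the phases of the cluster states so that $\omega$ is nonnegative. Suppose the basis is sign-free.

*Step 1: $\Omega$ is a ground state of $\widetilde H$.* Delete all jumps that change every $n$-th cluster. This alters $H$ and $\widetilde H$ by $O(N/n)$ in norm. The two resulting matrices are unitarily equivalent, since no interval contains a bad loop. Hence $\widetilde H\ge-O(N/n)$ for every $n$.

The $\widetilde H$-energy of $\Omega$ is proportional to $N$ and at most $\langle\Omega|H|\Omega\rangle=0$, so it vanishes. No vector $A\Omega$ with $A$ local has negative $\widetilde H$-energy, since a product of well separated translates would have negative energy density. Varying $A$ near $1$ shows that $\widetilde H\Omega$ is orthogonal to all such vectors. It is also a sum of them, so $\widetilde H\Omega=0$.

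Thus $\Omega$ is a ground state of $\widetilde H$ on the infinite chain, and the Hamiltonian in its GNS representation is positive semidefinite [13]. By (A), for local $A$ and $t>0$,
$$\lim_{N\to\infty}\langle A\Omega|e^{-t\widetilde H}|A\Omega\rangle\le\|A\Omega\|^2.\tag{4}$$

Let $S$ be the support of $\Omega$. The equations $\widetilde H\Omega=H\Omega=0$ imply that no jump leaves $S$, and that $H_{\alpha\alpha'}=-|H_{\alpha\alpha'}|$ for all jumps inside $S$. For any function $F$ on $S$ it follows that
$$\langle F\Omega|H|F\Omega\rangle=\tfrac12\sum_{\alpha,\alpha'\in S}|H_{\alpha\alpha'}|\,\Omega_\alpha\Omega_{\alpha'}\,|F(\alpha)-F(\alpha')|^2.\tag{5}$$

*Step 2: the zero-energy magnon lies outside $S$.* Put $u_i=\sum_{j\in C_i}e^{i(k_0j+\theta)}c_j^\dagger\omega$. Let $U_i$ be $u_i$ times $\omega$ on all other clusters. Define $\psi=\sum_ig_iU_i$, where $g_i=1$ for $|i|\le L$ and $g_i$ falls linearly to zero at $|i|=2L$. Only triples of sites that straddle a cut contribute to (3), so $\langle\psi|H|\psi\rangle=O(1/L)$.

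On the support of $\omega$ write $u_i=f_i\omega$. The part of $\psi$ on $S$ is $F\Omega$ with $F=\sum_i g_if_i$, and it also has energy $O(1/L)$.

Suppose $f_0\neq0$. It is not constant, because $u_0\perp\omega$. Since $f_1=e^{ik_0\ell}f_0$, we can choose $\theta$ so that neither $\mathrm{Re}f_0$ nor $\mathrm{Re}f_1$ is constant. For a small fixed $\delta>0$, neither $\phi_0=e^{i\delta\,\mathrm{Re}f_0}\omega$ nor $\phi_1=e^{i\delta\,\mathrm{Re}f_1}\omega$ is then proportional to $\omega$.

By (5), the product state $e^{i\delta\,\mathrm{Re}F}\Omega$ has energy $O(1/L)$. Its factor $\phi=\phi_0\otimes\phi_1$ does not depend on $L$. By (3), $\phi$ is therefore annihilated by every $d_j$ and every $c_jc_{j+1}$ supported in $C_0\cup C_1$.

Fix $j'\in C_1$ and put $\chi_j=c_jc_{j'}\phi$. Then
$$p_0\chi_j+p_1\chi_{j+1}+p_2\chi_{j+2}=0,\qquad\chi_{j'}=\chi_{j'-1}=0 .$$
So $\chi_j=0$ for all $j\in C_0$. This is impossible, since both $\phi_0$ and $\phi_1$ have components with a down spin. Hence $f_i=0$ for all $i$.

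*Step 3: a positive propagator.* Let $\Gamma_i$ be the diagonal projector onto configurations in which cluster $i$ is outside the support of $\omega$. By Step 2, $\Gamma_i\psi=U_i$ for $|i|\le L$. Let $|\psi|$ be the vector of absolute values of the components of $\psi$. Since $|(e^{-tH})_{\alpha\alpha'}|\le(e^{-t\widetilde H})_{\alpha\alpha'}$, every term of
$$\Delta=\sum_{\alpha,\alpha'}\Big[|\psi_\alpha|(e^{-t\widetilde H})_{\alpha\alpha'}|\psi_{\alpha'}|-\mathrm{Re}\,\bar\psi_\alpha(e^{-tH})_{\alpha\alpha'}\psi_{\alpha'}\Big]$$
is nonnegative. Keeping only the terms selected by $\Gamma_0$ and $\Gamma_i$ gives $\mathrm{Re}\langle U_0|e^{-tH}|U_i\rangle\ge-\Delta$.

The vector $|\psi|$ has the form $A\Omega$ with $A$ local. By (4) and $e^{-tH}\ge1-tH$, we get $\lim_N\Delta\le t\langle\psi|H|\psi\rangle=O(t/L)$. Let $N\to\infty$, then $L\to\infty$, and take the Laplace transform in $t$. For all $E>0$ and $i\geq 1$ we obtain
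$$\sum_{|m|<\ell}(\ell-|m|)\cos\!\big(k_0(i\ell+m)\big)\,G_E(i\ell+m)\ge0,\qquad G_E(n)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{e^{ikn}}{\varepsilon(k)+E}.\tag{6}$$

*Step 4: the propagator oscillates.* As a function of $2\cos k$, $\varepsilon+E$ is a quadratic polynomial. For large $E$ its roots $\xi,\bar\xi$ are nonreal, with $\mathrm{Re}\,\xi=-J_1/2J_2$ and with $|\mathrm{Im}\,\xi|$ strictly increasing in $E$. Write $\xi=z+1/z$ with $|z|<1$. Partial fractions give, for $n\ge0$,
$$G_E(n)=2\,\mathrm{Re}(hz^n),\qquad h=\big[J_2(\xi-\bar\xi)(z-1/z)\big]^{-1}.$$
We have $(|z|+1/|z|)\cos\arg z=-J_1/2J_2\ne0$. If $\arg z$ were constant on an interval of $E$, then $|z|$ and $\xi$ would be constant too, which they are not.

The sum in (6) equals $2\,\mathrm{Re}[hz^{i\ell}q_i(z)]$, where
$$q_i(z)=\sum_{|m|<\ell}(\ell-|m|)\cos\!\big(k_0(i\ell+m)\big)z^m .$$
Let $i\to\infty$ along a sequence with $k_0i\ell\to0$ modulo $2\pi$. Then $q_i\to q_0$, which is a nonzero Laurent polynomial. Choose a closed interval of $E$ on which $q_0(z)\ne0$. On this interval the argument of $hq_i(z)$ has range bounded uniformly in large $i$, while the range of $i\ell\arg z$ grows without bound. The sum in (6) is therefore negative somewhere, a contradiction. ∎

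Theorems 2 and 3 and the Lemma together give the zero-field result.

**Corollary.** *Let $B=0$ and $J_1,J_2>0$. A sign-free symmetry-adapted cluster basis exists if and only if $J_2\le J_1/2$. For $J_2>J_1/2$, and in particular for $J_1=J_2$, every such basis has $\langle s\rangle\le e^{-\gamma N}$ for large $N$ at every temperature, with $\gamma>0$ depending on the basis and the temperature.*

## Section 4 Discussions

We have examined the cluster method for all cluster sizes at once. For the model of [1], larger clusters with definite $S^z$ leave an exponentially small average sign, so the fraction of negative configurations still tends to $1/2$. The symmetry used in [2] removes the signs up to $J_2=J_1/2$ and no further. The nonlocal transformation of [2] cannot be replaced by any rotation of cluster states, by Theorem 1. That theorem also shows that the failure to reach a stoquastic form in [6] is not due to local minima or to the small clusters used there.

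Three limitations should be stated.

1. One case of cluster bases remains open at zero field. For $J_2>J_1/2$, a basis that is not symmetry-adapted cannot make $H$ stoquastic, but we have not excluded that it is sign-free through nonlocal phases. Theorem 3 excludes this only at saturation.
2. We give no lower bound on $\gamma$ that is uniform in the cluster size. Larger or optimized clusters may still reduce it enough to be useful in practice.
3. The theorems concern complete orthonormal product bases and the limit of continuous imaginary time. Overlapping circuits, overcomplete sets of states and partial resummations of paths are not covered.

An exact cure of the chain with $J_1=J_2$ would therefore have to come from the first or the third of these directions.
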